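\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\F}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\e}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{{\rm id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\catt}{\operatorname{cat}_{\pitchfork}}

\begin{document}

\title{Stability of foliations with finite transverse LS category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurder and Walczak showed that a $C^1$-foliation of a closed $m$-manifold, with all leaves compact and with finite transverse saturated category, has Hausdorff leaf space. We show that compactness of the leaves need only be assumed outside a set of $\sigma$-finite $(m-1)$-dimensional Hausdorff measure: every leaf is then compact with finite holonomy. The exponent is optimal. We construct a $C^1$-foliation of finite category whose non-compact leaves fill a non-empty set of Hausdorff dimension $m-1$. We also extend the theorem of Hurder and Walczak to topological foliations and to non-compact manifolds.
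\end{abstract}

\thanks{2020 {\it Mathematics Subject Classification}. Primary: 57R30, 55M30; Secondary: 37C85, 37E10}

\thanks{Keywords: compact foliation, transverse Lusternik-Schnirelmann category, stability, Hausdorff dimension}

\maketitle

\section{Introduction}\label{sec-intro}

A leaf of a foliation is {\it stable} if it is compact and its holonomy group is finite. A foliation is {\it compact} if it has only compact leaves, and {\it compact Hausdorff} if in addition its leaf space is Hausdorff. The latter holds exactly when every leaf is stable \cite{Epstein1976}. On a closed manifold, every compact foliation of codimension at most two is compact Hausdorff \cite{Reeb1952,Epstein1972,Vogt1976,EMS1977}. The examples of Sullivan \cite{Sullivan1976} and of Epstein and Vogt \cite{EV1978} show that this fails in higher codimension. The unstable leaves of a compact foliation make up its {\it bad set}.

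Stability is closely related to the transverse Lusternik-Schnirelmann (LS) category of Colman \cite{Colman1998,CM2001}. Let $U$ be a saturated open subset of a foliated manifold $(M,\F)$. By a {\it foliated homotopy} of $U$ we mean a continuous map $H \colon U \times [0,1] \to M$ such that $H_0$ is the inclusion and each $H_t$ takes leaves into leaves. We call $U$ a {\it categorical set} if $H$ can be chosen so that $H_1(U)$ lies in one leaf.

\begin{defn}
The transverse saturated category $\catt(M,\F) \in \{1,2,\ldots,\infty\}$ is the smallest size of a covering of $M$ by categorical sets. It is infinite when there is no finite covering of this kind.
\end{defn}

Compact Hausdorff $C^1$-foliations of closed manifolds have finite category \cite{CM2001}. Hurder and Walczak \cite{HW2018} proved the converse among compact $C^1$-foliations of closed manifolds. They found a dense set of ``tame'' points in the bad set, and showed that no categorical set contains one.

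When the leaves are not assumed compact, finite category still forces the existence of a compact leaf, by a theorem of Hurder \cite{Hurder2006}. It does not force all leaves to be compact, as one sees by suspending an irrational rotation of $S^2$. Hurder and T\"oben \cite{HT2009} determined which Riemannian foliations have finite category.

Our main result says that a foliation of finite category is either compact Hausdorff or has many non-compact leaves. Let $m = \dim M$, and let $Z$ be the union of the non-compact leaves. Write $\cH^{m-1}$ for the $(m-1)$-dimensional Hausdorff measure. A subset of $M$ is {\it thin} if it lies in a countable union of closed sets of covering dimension at most $m-2$.

\begin{thm}\label{thm-main}
Let $\F$ be a foliation of a closed $m$-manifold $M$ with $\catt(M,\F) < \infty$. Assume that either
\begin{enumerate}
\item[(a)] $\F$ is of class $C^1$, and $Z$ has $\sigma$-finite $\cH^{m-1}$-measure; or
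\item[(b)] $\F$ is of class $C^0$, and $Z$ is thin.
\end{enumerate}
Then every leaf is stable. That is, $Z$ is empty and $\F$ is compact Hausdorff.
\end{thm}

The case treated in \cite{HW2018} is (a) with $Z = \emptyset$. Hypothesis (a) holds whenever $Z$ has Hausdorff dimension less than $m-1$. The next result shows that neither of the dimension bounds in (a) and (b) can be raised.

\begin{thm}\label{thm-sharp}
For all $p \geq 1$ and $q \geq 3$ there is a $C^1$-foliation of dimension $p$ and codimension $q$ of a closed manifold which has finite transverse saturated category, and for which $Z$ is non-empty and $\overline{Z}$ has Hausdorff dimension $m-1$.
\end{thm}

In particular, it is not enough in Theorem~\ref{thm-main} that the compact leaves contain an open set of full measure. There is also a local result, in which $M$ need not be compact and nothing is assumed outside one categorical set.

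\begin{thm}\label{thm-local}
Let $U$ be a categorical set for a foliation $\F$ of an arbitrary $m$-manifold. Assume either that $\F$ is $C^1$ and $\cH^{m-1}(Z \cap U) = 0$, or that $\F$ is $C^0$ and $Z \cap U$ is thin. Then every compact leaf in $U$ is stable. In particular, no categorical set meets the bad set of a compact $C^0$-foliation.
\end{thm}

It is suggested in the introduction of \cite{HW2018} that the bad set ought to be rigid under all foliated homotopies. This is a special case of the following.

\begin{cor}\label{cor-rigid}
Let $\F$ be a $C^1$-foliation, and let $H$ be a foliated homotopy of a saturated open set $U$ with $\cH^{m-1}(Z \cap U) = 0$. If $L \subset U$ is a compact leaf with infinite holonomy, then so is $H_t(L)$ for every $t$.
\end{cor}
\proof
By Corollary~\ref{cor-homotopy} below, $H_t(L)$ is a compact leaf. If it were stable, radial contraction in its linear local model \cite{Epstein1976} would give it a categorical neighborhood $V$. Then $H_t^{-1}(V)$ would be a categorical set containing $L$, contrary to Theorem~\ref{thm-local}.
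\endproof

The proof of Theorems~\ref{thm-main} and \ref{thm-local} starts from an idea of \cite{HW2018}: the size of a compact leaf in $U$ should be controlled by the degree with which $H_1$ maps it onto the target leaf, and this control can be carried backwards along the homotopy. We prove it in a form that uses neither volume nor differentiability, and that applies near any compact saturated subset of $U$, whether or not its leaves are compact. In the $C^1$ case, the degree times the order of the linear holonomy group then sorts the compact leaves with finite linear holonomy into countably many classes, which are preserved under limits. Almost every line segment is covered by these classes and countably many points, and an argument of Sierpi\'nski \cite{Sierpinski1918} shows that it lies in a single class. In the $C^0$ case we adapt the method of Montgomery \cite{Montgomery1937}, which also underlies parts of \cite{Epstein1976,EMS1977}. Tame points are not used.

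The paper is organized as follows. Background material is collected in \S\S\ref{sec-prelims} and \ref{sec-stable}. In \S\ref{sec-homotopy} we prove that foliated homotopies act properly on leafwise paths, and in \S\ref{sec-anchored} we use this to describe limits of compact leaves. Theorems~\ref{thm-main} and \ref{thm-local} are proved in \S\ref{sec-main}. Finally, \S\ref{sec-sharp} contains the proof of Theorem~\ref{thm-sharp} and a discussion of smoother foliations.

\section{Foliation preliminaries}\label{sec-prelims}

Throughout, $M$ is a second countable topological manifold without boundary, of dimension $m = p+q$ with $p,q \geq 1$, and $d_M$ is a metric defining its topology. The foliation $\F$ has dimension $p$, and is of class $C^0$ unless we say otherwise. The leaf through $x$ is $L_x$. We refer to \cite{CandelConlon2000,MM2003} for the basic theory.

Foliation charts are homeomorphisms onto $\mR^p \times \mR^q$. The {\it core} of a chart is the preimage of $[-1,1]^m$, and a {\it transversal} is the preimage of a slice $\{u\} \times \mR^q$. A leaf meets a chart in countably many plaques. Hence a continuous map from a manifold to $M$ with image in a leaf is also continuous for the manifold topology of that leaf.

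\subsection{A leafwise metric}\label{subsec-metric}

Let $\iota \colon \wt L \to L$ be the universal covering of a leaf. For $a,b \in \wt L$ put
$$\delta(a,b) = \inf \{ \diam \iota(c) \mid c \text{ is a path in } \wt L \text{ from } a \text{ to } b \} \ ,$$
where the diameter is measured with $d_M$. This metric defines the topology of $\wt L$. It is invariant under deck transformations, and its open balls are path connected.

Let $C \subset M$ be compact. Choose finitely many charts and $r > 0$ so that each $d_M$-ball of radius $2r$ centered in $C$ lies in the core of one of these charts. We call $r$ a {\it radius for} $C$. If $\iota(a) \in C$, then the closed $\delta$-ball of radius $r$ about $a$ lies in the lift of one plaque, over the core, and so is compact. Two points of a plaque can be joined by a coordinate segment, and the charts and their inverses are uniformly continuous on the cores. Thus for every $\e > 0$ there is $\eta > 0$ such that, in every leaf,
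\begin{equation}\label{eq-gap}
\iota(a) \in C, \quad \delta(a,b) \leq r, \quad d_M(\iota(a), \iota(b)) < \eta \quad \Longrightarrow \quad \delta(a,b) < \e \ .
\end{equation}

\subsection{Leafwise paths and holonomy}\label{subsec-paths}

Let $\Pi$ be the monodromy groupoid of $\F$. Its elements are leafwise paths, up to leafwise homotopy with fixed ends. The classes starting at $x$ form the universal covering $\Pi_x$ of $L_x$. In the usual topology of $\Pi$, which need not be Hausdorff, $a_n \to a$ means that suitable representing paths converge uniformly. A foliated map induces a continuous map of groupoids. We use four standard consequences of the lifting of paths and homotopies to nearby leaves.

\begin{enumerate}
\item[(P1)] If $a \in \Pi_x$ and $x_n \to x$, there are $a_n \in \Pi_{x_n}$ with $a_n \to a$.
\item[(P2)] If $a_n, b_n \in \Pi_{x_n}$ have a common limit, then $\delta(a_n,b_n) \to 0$.
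\item[(P3)] Let $r$ be a radius for $C$, and let $a_n, b_n \in \Pi_{x_n}$ satisfy $\delta(a_n,b_n) \leq r$. If the $b_n$ converge and end in $C$, then $(a_n)$ has a convergent subsequence.
\item[(P4)] Let $T$ be a transversal through $x$, and let $y_n \to x$ in $T$. Let $h_\gamma$ be a local homeomorphism of $T$ representing the holonomy of $\gamma \in \pi_1(L_x,x)$. There are loops $\gamma_n \in \pi_1(L_{y_n},y_n)$ converging to $\gamma$ if and only if $h_\gamma(y_n) = y_n$ for large $n$. In that case the holonomy of $\gamma_n$ is the germ of $h_\gamma$ at $y_n$, for large $n$.
\end{enumerate}

\subsection{A lemma on degrees}

The next lemma takes the place of tubular neighborhoods in our arguments.

\begin{lemma}\label{lem-classes}
Let $F \colon X \to Y$ be a continuous map between connected oriented $p$-manifolds, with $Y$ simply connected. Let $\sim$ be a relation on $X$ which contains a neighborhood of the diagonal, and let $\mathcal B$ be a covering of $Y$ by connected open sets. Suppose that for each $B \in \mathcal B$ the relation $\sim$ is an equivalence relation on $F^{-1}(B)$, and that $F$ maps each class properly to $B$. If one of these proper maps has non-zero degree, then every $F^{-1}(B)$ is a single class.
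\end{lemma}
\proof
The classes are open and closed in $F^{-1}(B)$. For $e \in B$, the degree of a class is the local degree of $F$ along its intersection with $F^{-1}(e)$. Let $S_e$ be the set of classes in $F^{-1}(e)$ with non-zero local degree. The sets $S_e$ are then the fibers of a covering space of $Y$, whose sheets over $B$ are indexed by the classes in $F^{-1}(B)$ of non-zero degree. This covering is non-empty, so it has a section. The union of the classes selected by the section meets every $F^{-1}(B)$ in exactly one class. It is therefore open and closed in $X$, and so equals $X$.
\endproof

\section{Stable leaves and exceptional sets}\label{sec-stable}

\subsection{Finite holonomy}\label{subsec-newman}

The {\it good set} $G$ is the union of the stable leaves. It is open by the Reeb Stability Theorem, which holds for topological foliations \cite{Reeb1952,Haefliger1962}.

A finite group of germs of homeomorphisms of $(\mR^q,0)$ is realized by an action on an arbitrarily small connected open neighborhood of $0$. For such an action, Newman's Theorem \cite{Newman1931,Dress1969} states that an element which is the identity on a non-empty open set is the identity. In the $C^1$ case we use instead the following familiar fact.

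\begin{lemma}\label{lem-tangent}
Let $h$ be a local $C^1$-diffeomorphism of $\mR^q$ with $h(x) = x$ and $Dh(x) = I$, and let $l \geq 1$. If $y$ is close enough to $x$, $h^l(y) = y$ and $Dh^l(y) = I$, then $h(y) = y$ and $Dh(y) = I$.
\end{lemma}
\proof
Choose $\e > 0$ with $(1+\e)^l \leq 3/2$. Near $x$ the map $h - \id$ is $\e$-Lipschitz, so the vectors $v_j = h^{j+1}(y) - h^j(y)$ satisfy $|v_{j+1} - v_j| \leq \e |v_j|$. Hence $|v_j - v_0| \leq |v_0|/2$ for $j < l$. As $v_0 + \cdots + v_{l-1} = 0$, we get $v_0 = 0$. The same argument applies to the linear map $Dh(y)$.
\endproof

\subsection{Small sets}\label{subsec-small}

We need two facts about covering dimension \cite[Chapters III and IV]{HurewiczWallman}. A countable union of closed sets of dimension at most $m-2$ has dimension at most $m-2$. The complement of a set of dimension at most $m-2$ in a connected $m$-manifold is connected and dense.

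We also need a consequence of Eilenberg's inequality \cite[2.10.25]{Federer}. If $E \subset \mR^m$ has $\sigma$-finite $\cH^{m-1}$-measure, then almost every line in a given direction meets $E$ in a countable set. If $\cH^{m-1}(E) = 0$, then almost every such line misses $E$.

\begin{lemma}\label{lem-linear}
In a $C^1$-foliation, the union of the leaves with non-trivial linear holonomy has $\sigma$-finite $\cH^{m-1}$-measure.
\end{lemma}
\proof
Countably many local diffeomorphisms $h$ of a transversal represent all of its holonomy germs. Near a point where $h(y) = y$ and $Dh(y) \neq I$, some coordinate of $h - \id$ is a submersion, so the fixed points of $h$ lie in a $C^1$-hypersurface. The set in question is therefore covered by countably many $C^1$-hypersurfaces of $M$.
\endproof

\section{Properties of foliated homotopies}\label{sec-homotopy}

The main result of this section is Proposition~\ref{prop-proper}. We first show that a foliated homotopy has degree one on the universal covering of every leaf with compact closure in its domain. This refines the results of \cite{Hurder2006} on images of compact leaves and minimal sets.

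\begin{defn}
A continuous map $f$ from a connected $p$-manifold $X$ to a leaf $L$ is {\em unimodular} if its lift $\wt f \colon \wt X \to \wt L$ is proper and has degree $\pm 1$.
\end{defn}

For any continuous $f \colon X \to L$ and $y,z \in \wt X$ we write $\delta_f(y,z) = \delta(\wt f(y), \wt f(z))$. This does not depend on the choice of lift.

\begin{lemma}\label{lem-unimodular}
Let $f \colon X \to L$ be unimodular. Then $\wt f$ is onto and $f_* \colon \pi_1(X) \to \pi_1(L)$ is injective. Moreover, $X$ is compact if and only if $L$ is compact and $f_*\pi_1(X)$ has finite index.
\end{lemma}
\proof
A proper map of non-zero degree is onto. The kernel of $f_*$ acts freely and properly on $\wt X$, preserving the compact fibers of $\wt f$, so it is finite. It preserves orientation since $\deg \wt f \neq 0$. Its order therefore divides $\deg \wt f = \pm 1$. The last claim holds because $X \to \wt L / f_*\pi_1(X)$ is proper and onto.
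\endproof

\begin{prop}\label{prop-perturb}
Let $C \subset M$ be compact and $\e > 0$. There is $\eta > 0$ with the following property. Let $f,g \colon X \to C$ be continuous maps of a connected $p$-manifold, each with image in a leaf, such that $d_M(f(y),g(y)) < \eta$ for all $y$. If $f$ is unimodular, then so is $g$, and $|\delta_f - \delta_g| \leq 4\e$.
\end{prop}
\proof
We may assume that $X$ is simply connected. Let $\wt f \colon X \to Y$ and $\wt g \colon X \to Y'$ be the lifts. Fix charts and a radius $r$ for $C$, and assume that $2\e \leq r$. Choose positive constants in the following order.
\begin{itemize}
\item $\eta_1 \leq \e$ is such that \eqref{eq-gap} holds for the pair $(\e, 4\eta_1)$.
\item $\rho$ is such that each closed coordinate ball of radius $\rho$ in a plaque, centered in a core, has diameter less than $\eta_1$.
\item $\eta_2 \leq \eta_1$ is such that points of a core at distance less than $\eta_2$ have $\mR^p$-coordinates within $\rho/4$ of each other.
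\item $\eta \leq \eta_2$ is such that \eqref{eq-gap} holds for the pair $(\eta_2, 4\eta)$.
\end{itemize}

First let $y \sim z$ mean $\delta_g(y,z) < \e$. If $B \subset Y$ is an open $\eta_1$-ball and $y,z \in \wt f^{-1}(B)$, then $d_M(g(y),g(z)) < 4\eta_1$. So $\sim$ is transitive on $\wt f^{-1}(B)$, by \eqref{eq-gap}. The classes are closed in $\wt f^{-1}(B)$, hence map properly to $B$, and their degrees add up to $\pm 1$. Lemma~\ref{lem-classes} gives
\begin{equation}\label{eq-shadow}
\delta_f(y,z) < \eta_1 \quad \Longrightarrow \quad \delta_g(y,z) < \e \ .
\end{equation}

Next let $y \sim z$ mean $\delta_f(y,z) < \eta_2$. For the same reason, this is an equivalence relation on $\wt g^{-1}(B')$ for each open $\eta$-ball $B' \subset Y'$. A class $A$ is closed in $\wt g^{-1}(B')$, and is relatively compact in $X$ since $\wt f$ is proper. Hence $\wt g \colon A \to B'$ is proper. We claim that it has degree $\pm 1$.

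Take $y_0 \in A$, and one of our charts whose core contains the $2r$-ball about $f(y_0)$. Let $u$ be its $\mR^p$-coordinate. Let $D$ be the open coordinate $\rho$-ball about $\wt f(y_0)$ in the lifted plaque, and put $\Omega = \wt f^{-1}(D)$. Then $\overline\Omega$ is compact. By \eqref{eq-shadow}, $\wt g(\overline\Omega)$ lies in the lifted plaque through $\wt g(y_0)$. We have $|uf - ug| \leq \rho/4$ on $\overline\Omega$, and $|uf - uf(y_0)| = \rho$ on $\partial\Omega$. So the linear homotopy from $uf$ to $ug$ does not take the value $ug(y_0)$ on $\partial\Omega$. It follows that $\wt g|\Omega$ has degree $\pm 1$ over $\wt g(y_0)$.

Now $A \subset \Omega$ by the choice of $\eta_2$. Conversely, if $y \in \Omega$ and $\wt g(y) = \wt g(y_0)$, then $\delta_f(y,y_0) < \eta_2$ by \eqref{eq-gap}, so $y \in A$. This proves the claim. By Lemma~\ref{lem-classes} each $\wt g^{-1}(B')$ is a single class, and so $g$ is unimodular.

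Finally, let $c$ be a path from $\wt f(y)$ to $\wt f(z)$. Since $\wt f$ is onto, there are points $y = y_0, \ldots, y_k = z$ with $\wt f(y_j) \in c$ and $\delta_f(y_j,y_{j+1}) < \eta_1$. By \eqref{eq-shadow} the points $\wt g(y_j)$ lie on a path whose image in $M$ has diameter at most $\diam \iota(c) + 2\eta + 2\e$. Thus $\delta_g \leq \delta_f + 4\e$. As $g$ is unimodular, we may exchange $f$ and $g$.
\endproof

\begin{cor}\label{cor-homotopy}
Let $H$ be a foliated homotopy of $U$, and let $L$ be a leaf whose closure is a compact subset of $U$. Then each $H_t|L$ is unimodular, and for $x \in L$ and $a,b \in \Pi_x$ the function $t \mapsto \delta(H_t(a),H_t(b))$ is continuous. If $L$ is compact, then $H_t(L)$ is a compact leaf.
\end{cor}
\proof
The map $H$ is uniformly continuous on $\overline L \times [0,1]$, and $H_0|L$ is unimodular. Apply Proposition~\ref{prop-perturb} along a fine subdivision of $[0,1]$, and then Lemma~\ref{lem-unimodular}.
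\endproof

In the next statement the compact leaves may leave every compact subset of $U$, so $H$ need not be equicontinuous on them.

\begin{prop}\label{prop-proper}
Let $H$ be a foliated homotopy of $U$, and let $K \subset U$ be compact and saturated. Let $a_n \in \Pi$ be a path from $x_n$ to $y_n$ in a compact leaf of $U$, where $x_n \to x \in K$ and $y_n \to y \in U$. If $(H_1(a_n))$ has a convergent subsequence, then so does $(a_n)$.
\end{prop}
\proof
Let $N \subset U$ be a compact neighborhood of $K \cup \{y\}$. Let $r$ be a radius for $H(N \times [0,1])$, and take $\eta$ as in \eqref{eq-gap} for $\e = r/2$. Choose $\tau > 0$ so that $d_M(H_s(w),H_t(w)) < \eta/3$ whenever $w \in N$ and $|s-t| \leq \tau$. It is enough to show that if $H_t(a_n)$ converges and $|t'-t| \leq \tau$, then $(H_{t'}(a_n))$ has a convergent subsequence.

By Corollary~\ref{cor-homotopy}, the map $H_t \colon \Pi_x \to \Pi_{H_t(x)}$ is onto. So $H_t(a_n) \to H_t(b)$ for some $b \in \Pi_x$. Use (P1) to choose $b_n \in \Pi_{x_n}$ with $b_n \to b$. The end point $z_n$ of $b_n$ lies in $N$ for large $n$. Put
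$$\varphi_n(s) = \delta(H_s(a_n), H_s(b_n)) \ .$$
Each $\varphi_n$ is continuous because $L_{x_n}$ is compact, and $\varphi_n(t) \to 0$ by (P2). For large $n$ and all $s$ between $t$ and $t'$ we have $d_M(H_s(y_n),H_s(z_n)) < \eta$. By \eqref{eq-gap}, $\varphi_n(s)$ then avoids the interval $[r/2,r]$. Hence $\varphi_n(t') < r/2$. Since $H_{t'}(b_n) \to H_{t'}(b)$, the claim follows from (P3).
\endproof

\section{Anchored points and limits of compact leaves}\label{sec-anchored}

From now on, each categorical set $U$ comes with a fixed foliated homotopy $H$ such that $H_1(U)$ lies in a leaf $L_*$. If $L_y \subset U$ is compact, then by \S\ref{sec-homotopy} the leaf $L_*$ is compact, $H_1$ is injective on $\pi_1(L_y)$, and the {\it index}
$$i_U(y) = [\pi_1(L_*) : H_{1*}\pi_1(L_y)]$$
is finite. It depends only on the leaf $L_y$.

Suppose that $L_*$ is compact and $y_n \to x \in U$. Short paths in $L_*$ identify the groups $\pi_1(L_*,H_1(y_n))$, for large $n$, with $\Lambda = \pi_1(L_*,H_1(x))$. Nearby loops in $L_*$ are homotopic. So for loops $\gamma_n$ at $y_n$ and $\gamma$ at $x$,
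\begin{equation}\label{eq-loops}
\gamma_n \to \gamma \quad \Longrightarrow \quad H_1(\gamma_n) = H_1(\gamma) \text{ in } \Lambda \text{ for large } n \ .
\end{equation}

\begin{defn}
A point $x$ is {\em anchored} in $U$ if $\overline{L_x}$ contains a non-empty compact saturated subset of $U$.
\end{defn}

Such a point lies in $U$. Every point of a compact leaf in $U$ is anchored in $U$. Below, $T$ denotes a transversal through $x$, and $\Gamma = \pi_1(L_x,x)$. Recall that a finitely generated group has only finitely many subgroups of a given finite index, and that these are finitely generated.

\begin{prop}\label{prop-limit}
Let $x$ be anchored in $U$. Let $y_n \to x$, where the leaves $L_{y_n}$ are compact and $i_U(y_n)$ is bounded. Then $L_x$ is compact. After passing to a subsequence, there is a subgroup $\Gamma' \subset \Gamma$ of finite index such that:
\begin{enumerate}
\item there are isomorphisms $\Gamma' \to \pi_1(L_{y_n},y_n)$, $\gamma \mapsto \gamma_n$, with $\gamma_n \to \gamma$ for each $\gamma$;
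\item for each categorical set $U'$ containing $x$, we have $i_{U'}(y_n) = [\Gamma : \Gamma'] \, i_{U'}(x)$ for large $n$;
\item if the $y_n$ lie in $T$, then $\gamma \in \Gamma'$ if and only if $h_\gamma(y_n) = y_n$ for large $n$.
\end{enumerate}
\end{prop}
\proof
Suppose first that $x$ lies in a compact saturated set $K \subset U$, so that $H_1|L_x$ is unimodular. After passing to a subsequence, the images of the groups $\pi_1(L_{y_n},y_n)$ all equal one subgroup $\Lambda' \subset \Lambda$ of finite index. For $g \in \Lambda'$, let $g_n \in \pi_1(L_{y_n},y_n)$ be its unique preimage. Then $H_1(g_n) \to g$ in $\Pi$. By Proposition~\ref{prop-proper}, every subsequence of $(g_n)$ has a further subsequence converging to some $\gamma$. This limit is a loop at $x$, and $H_1(\gamma) = g$ by \eqref{eq-loops}. As $H_1$ is injective on $\Gamma$, the loop $\gamma$ is determined by $g$, and so $g_n \to \gamma$.

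Thus $H_1(\Gamma) \supset \Lambda'$, and $L_x$ is compact by Lemma~\ref{lem-unimodular}. Let $\Gamma'$ be the preimage of $\Lambda'$ in $\Gamma$. Then (1) holds. For (2), apply \eqref{eq-loops} to the homotopy of $U'$ and a finite generating set of $\Gamma'$. Claim (3) follows from (1), (P4) and \eqref{eq-loops}.

In general, let $K \subset \overline{L_x} \cap U$ be compact and saturated, and pick $x' \in K$. The saturation of any open neighborhood of $x'$ is a neighborhood of $x$. So along a subsequence there are $y_n' \in L_{y_n}$ with $y_n' \to x'$. By the first case, $L_{x'}$ is compact, and we may assume that the groups $\pi_1(L_{y_n},y_n')$ have a common image $\Lambda'$ of finite index.

Choose paths $a_n$ from $y_n'$ to $y_n$. Since $\wt L_*/\Lambda'$ is compact, we can precede the $a_n$ by loops so that $(H_1(a_n))$ has a convergent subsequence. Proposition~\ref{prop-proper} now yields a leafwise path from $x'$ to $x$. Hence $L_x = L_{x'}$ is compact, and the first case applies to $x$.
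\endproof

\begin{cor}\label{cor-exhaust}
The union of the compact leaves in $U$ is a countable union of compact sets $A_j$, with $i_U \leq j$ on $A_j$.
\end{cor}
\proof
Let $N_1 \subset N_2 \subset \cdots$ be compact subsets of $U$ whose interiors cover $U$. Let $A_j$ be the union of the compact leaves in $N_j$ of index at most $j$. If $x \in \overline{A_j}$, then $L_x \subset N_j$ by (P1). So $x$ is anchored in $U$, and $x \in A_j$ by Proposition~\ref{prop-limit}.
\endproof

\begin{cor}\label{cor-criterion}
Let $x$ be anchored in $U$, and let $S$ be the union of the compact leaves in $U$ of index at most $D$.
\begin{enumerate}
\item If $L_x$ is compact, there is a subgroup $\Gamma_D \subset \Gamma$ of finite index such that each $h_\gamma$, $\gamma \in \Gamma_D$, is the identity on $\overline S \cap T$ near $x$.
\item If $S$ is dense in a neighborhood of $x$, then $L_x$ is stable.
\end{enumerate}
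\end{cor}
\proof
Let $\Gamma_D$ be the intersection of the subgroups of $\Gamma$ of index at most $D$. If (1) failed for $\gamma \in \Gamma_D$, then $h_\gamma$ would move points $y_n \in S \cap T$ with $y_n \to x$. This contradicts parts (2) and (3) of Proposition~\ref{prop-limit}. In case (2), the leaf $L_x$ is compact by that proposition, and $\Gamma_D$ has trivial holonomy by (1).
\endproof

For $x \in G \cap U$, let $k_U(x)$ be the product of $i_U(x)$ and the order of the holonomy group of $L_x$.

\begin{lemma}\label{lem-constant}
The function $k_U$ is locally constant on $G \cap U$.
\end{lemma}
\proof
Let $y_n \to x$ in $G \cap U$. We may assume that $y_n \in T$, and it suffices to show that $k_U(y_n) = k_U(x)$ along a subsequence. Let $\Gamma_0 \subset \Gamma$ be the kernel of the holonomy. Applying (P4) and \eqref{eq-loops} to generators of $\Gamma_0$ shows that $i_U(y_n)$ is bounded. Proposition~\ref{prop-limit} then gives a subgroup $\Gamma' \supset \Gamma_0$.

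Realize $\Gamma/\Gamma_0$ on a connected neighborhood of $x$ in $T$. For large $n$ the group $\Gamma'/\Gamma_0$ fixes $y_n$, and by (P4) its germs at $y_n$ form the holonomy group of $L_{y_n}$. These germs are distinct by Newman's Theorem. Hence $k_U(y_n) = [\Gamma:\Gamma'] \, i_U(x) \, [\Gamma':\Gamma_0] = k_U(x)$.
\endproof

\section{Proof of Main Theorem}\label{sec-main}

We show that under either kind of hypothesis on $Z$, anchored points lie on stable leaves.

\subsection{The differentiable case}

Let $\F$ be of class $C^1$. Let $\cR$ be the union of the compact leaves with finite linear holonomy group, and for $x \in \cR$ let $\lambda(x)$ be the order of this group. For a categorical set $U$, define
$$\kappa_U(x) = i_U(x) \, \lambda(x) \ , \qquad x \in \cR \cap U \ .$$
This number plays a role like that of the virtual period of an orbit in \cite{CMY1983}.

\begin{lemma}\label{lem-closed}
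Let $x$ be anchored in $U$. Let $y_n \to x$, where $y_n \in \cR \cap U$ and $\kappa_U(y_n)$ is constant. Then $x \in \cR$. Moreover, for each categorical set $U'$ containing $x$, we have $\kappa_{U'}(y_n) = \kappa_{U'}(x)$ for large $n$.
\end{lemma}
\proof
It suffices to prove this along a subsequence, and we may assume that $y_n \in T$. Apply Proposition~\ref{prop-limit}. The kernel of the linear holonomy of $L_{y_n}$ corresponds to a subgroup of $\Gamma'$ of bounded index. So we may assume that it is one subgroup $\Gamma''$, independent of $n$. Let $\Gamma_1$ be the kernel of the linear holonomy of $L_x$.

If $\gamma \in \Gamma''$, then $Dh_\gamma(y_n) = I$ for large $n$, so $Dh_\gamma(x) = I$. Thus $\Gamma'' \subset \Gamma_1$, and $x \in \cR$. Conversely, let $\gamma \in \Gamma_1$. Some power $\gamma^l$ lies in $\Gamma''$. By Lemma~\ref{lem-tangent} we get $h_\gamma(y_n) = y_n$ and $Dh_\gamma(y_n) = I$ for large $n$, so $\gamma \in \Gamma''$. Hence $\Gamma_1 = \Gamma''$, and for large $n$
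$$\kappa_{U'}(y_n) = [\Gamma:\Gamma'] \, i_{U'}(x) \, [\Gamma':\Gamma_1] = \kappa_{U'}(x) \ . $$
\endproof

The proof of the next lemma is the classical argument that an interval has no non-trivial partition into countably many closed sets \cite{Sierpinski1918}.

\begin{lemma}\label{lem-arc}
Let $\ell \subset M$ be a compact arc. Suppose that each point of $\ell$ is anchored in some categorical set, and that $\ell \smallsetminus \cR$ is countable. Then $\ell \subset \cR$, and $\kappa_U$ is locally constant on $\ell \cap U$ for every categorical set $U$.
\end{lemma}
\proof
Call an interval $J \subset \ell$ {\it level} if the conclusion holds for $J$. Lemma~\ref{lem-closed} has two consequences. First, $J$ is level as soon as one function $\kappa_U$ is defined and constant on $J$. Second, the closure of a level interval $J$ is level. Indeed, if an end point $x$ is anchored in $U$, then $\kappa_U$ is constant on $J$ near $x$, and the lemma applies.

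Let $P$ be the closed set of points of $\ell$ that have no level neighborhood in $\ell$. The components of $\ell \smallsetminus P$ have level closures, so $P$ has no isolated points. Suppose that $P \neq \emptyset$, and choose a categorical set $U$ which meets $P$. The sets
$$\{ y \in A_j \cap \cR \mid \kappa_U(y) = \kappa \} \ , \qquad j, \kappa \geq 1 \ ,$$
are compact by Corollary~\ref{cor-exhaust} and Lemma~\ref{lem-closed}. Together with countably many points, they cover $P \cap U$. By Baire's theorem there is an interval $J \subset U$, open in $\ell$ and meeting $P$, such that $P \cap J$ lies in one of them. Say $\kappa_U = \kappa$ on $P \cap J$.

Each component of $J \smallsetminus P$ has level closure and an end point in $P \cap J$. Hence $\kappa_U = \kappa$ on all of $J$. So $J$ is level, which is impossible because it meets $P$.
\endproof

\begin{prop}\label{prop-C1}
Let $U$ be a categorical set for a $C^1$-foliation. Suppose that $Z \cap U$ has $\sigma$-finite $\cH^{m-1}$-measure, and that $\cH^{m-1}$-almost every point of $U$ is anchored in some categorical set. Then every point anchored in $U$ lies on a stable leaf.
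\end{prop}
\proof
Let $x$ be anchored in $U$, and let $Q \subset U$ be a closed coordinate cube centered at $x$. By Lemma~\ref{lem-linear}, the set $Q \smallsetminus \cR$ has $\sigma$-finite $\cH^{m-1}$-measure. By \S\ref{subsec-small}, Lemma~\ref{lem-arc} applies to almost every segment crossing $Q$ in a coordinate direction. So $\kappa_U$ is defined and constant on almost every such segment.

Pass from $y \in Q$ to $z \in Q$ by changing one coordinate at a time. For almost every pair $(y,z)$, only segments of this kind are used, and so $\kappa_U(y) = \kappa_U(z)$. By Fubini's theorem, $\kappa_U$ is defined and constant almost everywhere in $Q$. Since $i_U \leq \kappa_U$, Corollary~\ref{cor-criterion} shows that $L_x$ is stable.
\endproof

\subsection{The topological case}

\begin{prop}\label{prop-C0}
Let $U$ be a categorical set for a $C^0$-foliation. If $Z \cap U$ is thin, then every point anchored in $U$ lies on a stable leaf.
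\end{prop}
\proof
Put $X = U \smallsetminus G$. Let $W$ be the union of all open sets $O \subset U$ with $\dim (X \cap O) \leq m-2$. It contains $G \cap U$. In a chart, $X$ is invariant under translations along the plaques, so $W$ is saturated. The set $X \cap W$ is a countable union of compact sets of dimension at most $m-2$. Hence $G$ meets each connected open subset of $W$ in a connected dense set. By Lemma~\ref{lem-constant}, $k_U$ extends to a locally constant function on $W$. By Corollary~\ref{cor-criterion}, it now suffices to show that $Y = U \smallsetminus W$ is empty.

Suppose not. Cover $Z \cap U$ by closed sets $Z_j$ of dimension at most $m-2$. The locally compact space $Y$ is covered by the sets $Z_j$ and the sets $A_j$ of Corollary~\ref{cor-exhaust}. By Baire's theorem there is an open set $O \subset U$ such that $Y \cap O$ is non-empty and lies in one of these sets. If it lay in $Z_j$, then $X \cap O \subset Z_j \cup (X \cap W)$ would have dimension at most $m-2$, and so $O \subset W$. Therefore $Y \cap O \subset A_j$.

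Choose $x_0 \in Y \cap O$ where $i_U$ takes its largest value $i_0$ on $Y \cap O$. Proposition~\ref{prop-limit} shows that $i_U$ is lower semicontinuous on $A_j$. So we may shrink $O$ to a connected neighborhood of $x_0$ such that $i_U = i_0$ on $Y \cap O$.

We claim that $k_U = i_0$ on $W \cap O$. Let $k$ be a value of $k_U$ on this set, and put $E = \{ y \in W \mid k_U(y) = k \}$. This set is open and saturated, and its frontier in $U$ lies in $Y$. As $O$ is connected, there is a point $x \in \overline E \cap Y \cap O$. Let $T$ and $\Gamma$ be as in \S\ref{sec-anchored}. Since $i_U$ is constant on $Y \cap O$, parts (2) and (3) of Proposition~\ref{prop-limit} show that each $h_\gamma$ is the identity on $Y \cap T$ near $x$. Hence the rule
$$\bar h_\gamma = h_\gamma \ \text{ on } E \cap T \ , \qquad \bar h_\gamma = \id \ \text{ on } T \smallsetminus E$$
defines a representation of $\Gamma$ by germs of homeomorphisms at $x$.

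The leaves of index at most $k$ are dense in $E$, so this representation has finite image by Corollary~\ref{cor-criterion}(1). As $x \notin G$, part (2) of that corollary shows that $E$ is not dense in any neighborhood of $x$. By Newman's Theorem the representation is trivial. That is, each $h_\gamma$ is the identity on $E \cap T$ near $x$. Now take $y_n \in G \cap E \cap T$ with $y_n \to x$. In Proposition~\ref{prop-limit} we have $\Gamma' = \Gamma$, and by (P4) the leaf $L_{y_n}$ has trivial holonomy for large $n$. Thus $k = i_U(y_n) = i_U(x) = i_0$, as claimed.

It follows that the compact leaves of index at most $i_0$ are dense in $O$. By Corollary~\ref{cor-criterion} we get $x_0 \in G$, which contradicts $x_0 \in Y$.
\endproof

\subsection{Conclusion}

Every point of a compact leaf in $U$ is anchored in $U$. So Theorem~\ref{thm-local} is contained in Propositions~\ref{prop-C1} and \ref{prop-C0}.

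For Theorem~\ref{thm-main}, let $x \in M$. Since $M$ is compact, $\overline{L_x}$ contains a compact minimal set $K$. Some categorical set $U$ meets $K$. The set $K \smallsetminus U$ is closed and saturated, hence empty. Thus every point of $M$ is anchored in a categorical set, and the same two propositions show that every leaf is stable. \qed

\medskip

Compactness of $M$ cannot be dropped from Theorem~\ref{thm-main}. Let $q \geq 3$, let $A = [0,\infty) \times \{0\} \subset \mR^q$, and foliate $M = (S^1 \times \mR^q) \smallsetminus (\{1\} \times A)$ by the fibers of the projection to $\mR^q$. Decrease the first coordinate $y_1$ to $\min\{y_1,-1\}$, and then contract the half-space $\{y_1 \leq -1\}$. This shows that $\catt(M,\F) = 1$, although $Z$ is a non-empty set of dimension $2 \leq m-2$.

\section{Sharpness of the dimension bound}\label{sec-sharp}

We construct a $C^1$-family of circle diffeomorphisms with non-constant rotation number, whose members have finite order outside a parameter set of Hausdorff dimension zero. The construction is by successive conjugations, in the spirit of Anosov and Katok \cite{AK1970}. We then cone off the circles and suspend.

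\subsection{A family of circle diffeomorphisms}

Let $R_\theta(x) = x + \theta$, and let $\cD$ be the group of smooth diffeomorphisms of $\mR$ commuting with $R_1$. A homeomorphism commuting with $R_1$ is {\it periodic} if it has finite order on $\mR/\mZ$. We write $\|\cdot\|$ for the supremum norm in $x$, a prime for $\partial_x$, and a dot for the derivative along a path. A path $g_t$ in $\cD$ has {\it speed} $\|\dot g_t\|$ and {\it length} $\int \|\dot g_t\| \, dt$.

A {\it periodic arc} is a smooth path of periodic maps. A {\it twist arc} is a path $f_\theta = h_\theta R_\theta h_\theta^{-1}$, $\theta_0 \leq \theta \leq \theta_1$, where $\theta_0 < \theta_1$ are rational and $h_\theta$ is a smooth path in $\cD$.

\begin{lemma}\label{lem-step}
Let $f_\theta$ be a twist arc of length $\ell$. For each large integer $N$ there is a path with the same end points, made up of $O(N^2)$ twist arcs and periodic arcs, such that as $N \to \infty$:
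\begin{enumerate}
\item its total length is at most $8\ell + o(1)$;
\item each of its twist arcs has length $O(e^{-\sqrt N})$;
\item each of its arcs lies within $C^1$-distance $o(1)$ of a single map $f_\theta$.
\end{enumerate}
The estimates are uniform over the new arcs, with constants that depend on the given arc.
\end{lemma}
\proof
Put $K = \sqrt N$. Cut $[\theta_0,\theta_1]$ at the Farey fractions of order $N$ and at the mediants of consecutive ones. Consecutive Farey fractions have denominators with sum greater than $N$. So each of the $O(N^2)$ resulting intervals has a Farey fraction $j/n$ as one end point, and has length $\tau_1/n$ for a rational $\tau_1 \leq 1/N$. We treat an interval $[j/n, (j+\tau_1)/n]$. For the other intervals, change the sign of the vector fields below and reverse the path.

\smallskip
{\it Step 1: a path from $R_{j/n}$ to $R_{(j+\tau_1)/n}$.}
Let $V$ be a smooth positive $1$-periodic function. Let $\varphi^u$ be the flow of the vector field $v(x) = V(nx)/n$, and set
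$$g_V = R_{j/n} \circ \varphi^1 \ , \qquad \tau(V) = \Big( \int_0^1 \frac{dx}{V} \Big)^{-1} \ .$$
The map $x \mapsto \frac{\tau(V)}{n} \int_0^x 1/v$ commutes with $R_{1/n}$, and conjugates $g_V$ to $R_{(j+\tau(V))/n}$. For $\e > 0$ define
$$\beta_\e(x) = \sqrt{\e^2 + \sin^2 \pi x} \ , \qquad b_\e = \frac{K\beta_\e}{1 + K\beta_\e} \ , \qquad I(\e) = \int_0^1 \frac{dx}{\beta_\e} \ .$$
Then $0 < b_\e < 1$, $|b_\e'| \leq \pi K$ and $|\partial_\e b_\e| \leq K$. The function $I$ has negative derivative, and decreases from $\infty$ to $0$. Since $\sin \pi x \geq 2x$ on $[0,1/2]$, we have $I(\e) \leq \log(1 + 2/\e)$. So the solution $\e_1$ of $I(\e_1) = K$ is $O(e^{-K})$. Also,
$$\tau(2\tau_1 b_\e) = \frac{2\tau_1}{1 + I(\e)/K} \ ,$$
which increases from $0$ to $\tau_1$ on $0 < \e \leq \e_1$. Choose $\e_0 < \e_1$ at which its value $\tau_0$ is rational and less than $e^{-K}$. For $i = 0,1$ and $0 \leq t \leq 1$ put
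$$V_{i,t} = \mu_i(t) \, (1 - t + t b_{\e_i}) \ , \qquad \mu_i(t) = \tau_i \int_0^1 \frac{dx}{1 - t + t b_{\e_i}} \ .$$
Then $\tau(V_{i,t}) = \tau_i$, and $\mu_i$ increases from $\tau_i$ to $2\tau_1$. Let $V$ run in turn through:
\begin{itemize}
\item the constants from $0$ to $\tau_0$;
\item the functions $V_{0,t}$, with $t$ going from $0$ to $1$;
\item the functions $2\tau_1 b_\e$, with $\e$ going from $\e_0$ to $\e_1$;
\item the functions $V_{1,t}$, with $t$ going from $1$ to $0$.
\end{itemize}
The maps $g = g_V$ form a path from $R_{j/n}$ to $R_{(j+\tau_1)/n}$. Its first and third pieces, parametrized by rotation number, are twist arcs. The other two pieces are periodic arcs.

\smallskip
{\it Step 2: estimates.}
Along this path $\|v\| \leq 2\tau_1/n$ and $\|v'\| \leq 2\pi K\tau_1 = O(1/K)$. So $g$ stays within $C^1$-distance $O(1/K)$ of $R_{j/n}$. The variation formula
$$\dot g(x) = \int_0^1 (\varphi^{1-u})'(\varphi^u x) \; \dot v(\varphi^u x) \, du$$
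and the $1/n$-periodicity of $\dot v$ give
$$\|\dot g - \dot v\| + \|\dot v \circ g - \dot v\| = O\big( \|\dot v\|/K + \|\dot v'\| \, \|v\| \big) \ .$$
On each of the twist arcs $\int \|\dot v\| = O(e^{-K})$, and the variation formula shows that these arcs have length $O(e^{-K})$. On each of the periodic arcs $\int \|\dot v\| \leq 4\tau_1/n$ and $\int \|\dot v'\| \leq 4\pi K\tau_1 = O(1/K)$. Hence, on these,
\begin{equation}\label{eq-length}
\int \|\dot g\| \, dt \leq (4 + o(1)) \, \frac{\tau_1}{n} \ , \qquad \int \|\dot g \circ g - \dot g\| \, dt = o(1) \, \frac{\tau_1}{n} \ .
\end{equation}

\smallskip
{\it Step 3: conjugation.}
Extend $h_\theta$ smoothly to a slightly larger parameter interval. For $g$ on the above path, let $\vartheta = g - \id$, and define
$$\hat h(x) = h_{\vartheta(x)}(x) \ , \qquad \xi(x) = (\partial_\theta h)_{\vartheta(x)}(x) \ , \qquad \Phi = \hat h \circ g \circ \hat h^{-1} \ .$$
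The function $\vartheta$ is within $C^1$-distance $o(1)$ of the constant $j/n$. So for large $N$ we have $\hat h \in \cD$, and $\hat h$ and $\Phi$ are within $C^1$-distance $o(1)$ of $h_{j/n}$ and $f_{j/n}$, respectively. If $g = R_\theta$, then $\Phi = f_\theta$. Thus the maps $\Phi$, over all the intervals, form a path of twist arcs and periodic arcs from $f_{\theta_0}$ to $f_{\theta_1}$ which satisfies (3).

Differentiating $\Phi \circ \hat h = \hat h \circ g$ along the path gives
$$\dot\Phi \circ \hat h = \big[ \, \xi \circ g + \hat h' \circ g - (\Phi' \circ \hat h) \, \xi \, \big] \, \dot g \; + \; (\xi \circ g) \, (\dot g \circ g - \dot g) \ .$$
In particular $\|\dot\Phi\| = O(\|\dot g\|)$, which proves (2). The same formula for the path $g = R_\theta$ shows that the bracket equals $(\partial_\theta f_\theta) \circ h_\theta$ in that case. So on our path the bracket has norm $\|(\partial_\theta f)_{j/n}\| + o(1)$. By \eqref{eq-length}, the two periodic arcs over our interval have total length at most
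$$\big( 8 \, \|(\partial_\theta f)_{j/n}\| + o(1) \big) \, \tau_1/n \ .$$
Summing over the intervals gives a Riemann sum which tends to $8\ell$. The twist arcs contribute $O(N^2 e^{-K})$ in all. This proves (1).
\endproof

\begin{prop}\label{prop-family}
There are $c > 0$, a compact set $C \subset [0,c]$ of Hausdorff dimension zero, and diffeomorphisms $f_s$ of $\mR$ commuting with $R_1$, for $0 \leq s \leq c$, with the following properties. The map $(s,x) \mapsto f_s(x)$ is of class $C^1$. We have $f_s = R_0$ near $s = 0$ and $f_s = R_1$ near $s = c$. For $s \notin C$, the map $f_s$ is periodic.
\end{prop}
\proof
For $k \geq 4$ we construct a smooth path $f^k_s$ in $\cD$, and a finite collection $\cJ_k$ of disjoint closed intervals in $(0,c)$, such that $f^k_s$ is periodic outside these intervals. On each $J \in \cJ_k$, the path runs through a twist arc of $C^1$-diameter at most $2^{-k}$, with speed at most $2^{-k}$, and it is stationary near the ends of $J$.

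For $k = 4$, cut the path $R_\theta$, $0 \leq \theta \leq 1$, into $16$ equal pieces. Traverse them slowly, with a pause before and after each piece. This fixes $c$.

Given $f^k$, apply Lemma~\ref{lem-step} to the twist arc over each $J \in \cJ_k$, with $N$ large. The new path has length less than $9 \cdot 2^{-k}|J|$. Parametrize it smoothly on $J$, pausing at all junctions, so that each new twist arc occupies an interval of length $e^{-\sqrt N/2}$. These intervals form $\cJ_{k+1}$, and their total length tends to zero as $N \to \infty$. For large $N$ we can therefore make the speed at most $2^{-k-1}$ on these intervals, and at most $10 \cdot 2^{-k}$ on all of $J$. Outside the intervals of $\cJ_k$, put $f^{k+1} = f^k$.

For large $N$, part (3) of the lemma shows that the new twist arcs have $C^1$-diameter at most $2^{-k-1}$. We may also assume that
$$\|f^{k+1}_s - f^k_s\|_{C^1} \leq 2^{1-k} \ , \qquad \|\partial_s f^{k+1}_s - \partial_s f^k_s\| \leq 11 \cdot 2^{-k} \ , \qquad \sum_{J \in \cJ_{k+1}} |J|^{1/k} \leq \frac1k \ .$$
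By the first two bounds, $f^k$ converges in the $C^1$-topology in $(s,x)$, and the limit satisfies $f_s' \geq 3/4$. By the third, $C = \bigcap_k \bigcup_{J \in \cJ_k} J$ has Hausdorff dimension zero. If $s \notin C$, then $f_s = f^k_s$ for large $k$, so $f_s$ is periodic.
\endproof

\subsection{Proof of Theorem~\ref{thm-sharp}}

Regard $f_s$ as a family of diffeomorphisms of $\mR/\mZ$, parametrized by $s \in S^1 = \mR/c\mZ$. Let $\theta(s)$ be its rotation number. Use polar coordinates $(r,x) \in [0,\pi] \times \mR/\mZ$ on $S^2$, and define a homeomorphism of $S^2 \times S^1$ by
$$F_0(r,x,s) = (r, f_s(x), s) \ .$$

\begin{lemma}\label{lem-cone}
There is a homeomorphism preserving $r$ and $s$ which conjugates $F_0$ to a $C^1$-diffeomorphism $F$.
\end{lemma}
\proof
We first show that $\frac1n \log (f_s^n)'(x) \to 0$ uniformly in $(x,s)$. Otherwise the map $(x,s) \mapsto (f_s(x),s)$ has an ergodic invariant probability measure for which $\log f_s'$ has non-zero integral. This measure is carried by one circle $\{s = s_0\}$. If $\theta(s_0)$ is irrational, then by unique ergodicity $\frac1n \log (f_{s_0}^n)'$ converges uniformly to that integral. This is impossible, because $\int_0^1 (f_{s_0}^n)' = 1$. If $\theta(s_0)$ is rational, the measure is carried by a hyperbolic periodic orbit. Such an orbit persists for $s$ near $s_0$, whereas $f_s$ has finite order for a dense set of $s$.

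We now use the averaging method of Navas \cite{Navas2014}, with a parameter. The functions $u_n = \frac1n \sum_{j=0}^{n-1} \log (f_s^j)'$ satisfy
$$u_n \circ f_s - u_n + \log f_s' = \tfrac1n \log (f_s^n)' \ .$$
Approximate $u_n$ within $1/n$ by a smooth function of $(x,s)$, and interpolate by convex combinations. We obtain a smooth function $w_{t,s}(x)$, for $t \geq 1$, such that $w_{t,s} \circ f_s - w_{t,s} + \log f_s' \to 0$ uniformly as $t \to \infty$. Put
$$\psi_{t,s}(x) = \int_0^x e^{w_{t,s}} \Big/ \int_0^1 e^{w_{t,s}} \ , \qquad g_{t,s} = \psi_{t,s} \circ f_s \circ \psi_{t,s}^{-1} \ .$$
Then $g$ is of class $C^1$ in $(t,s,x)$, and $g_{t,s}' \to 1$ uniformly. Since $g_{t,s} - \id$ takes the value $\theta(s)$, we also have $g_{t,s} \to R_{\theta(s)}$ uniformly.

Let $A(t) \geq 1$ be a smooth increasing upper bound for $|\partial_t g| + |\partial_s g|$. For small $r$, define $t(r)$ by $r = \exp(-t^2 A(t))$. Extend it to a smooth function $t \colon (0,\pi) \to [1,\infty)$ with $t(\pi - r) = t(r)$. As $r \to 0$ we have $t(r) \to \infty$, and both $r \, \partial_s g$ and $r \frac{dt}{dr} \, \partial_t g$ tend to zero uniformly.

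The homeomorphism $(r,x,s) \mapsto (r, \psi_{t(r),s}(x), s)$ conjugates $F_0$ to $F(r,x,s) = (r, g_{t(r),s}(x), s)$, which is a $C^1$-diffeomorphism away from the poles. In the coordinate $z = re^{2\pi i x}$, the $S^2$-component of $F$ is $\zeta = re^{2\pi i g}$. As $r \to 0$,
$$\partial_r \zeta = e^{2\pi i (x + \theta(s))} + o(1) \ , \qquad \frac{\partial_x \zeta}{2\pi r} = i \, e^{2\pi i (x + \theta(s))} + o(1) \ , \qquad \partial_s \zeta = o(1) \ .$$
So $DF$ extends continuously to $\{z = 0\}$, where it is the product of multiplication by $e^{2\pi i \theta(s)}$ and the identity in $s$. The same holds at the other pole. Hence $F$ is a $C^1$-diffeomorphism.
\endproof

Let $\F$ be the suspension of $F$, a one-dimensional $C^1$-foliation of a closed $4$-manifold. Cover $S^2 \times S^1$ by four sets, each the product of the complement of a pole with an open arc. Each is $F_0$-invariant and contracts equivariantly to a fixed point: first move along the meridians to the remaining pole, and then contract the arc. Conjugating and suspending these homotopies gives $\catt(M,\F) \leq 4$.

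The continuous function $\theta$ takes irrational values, so $Z \neq \emptyset$. Every point outside $S^2 \times C$ is periodic. Thus $\overline Z$ is locally contained in $\mR^3 \times C$, and has Hausdorff dimension at most $3$. Equality follows from Theorem~\ref{thm-main}.

For general $p$ and $q$, take the product with a $(p-1)$-torus regarded as one leaf, and with a $(q-3)$-torus foliated by points. \qed

\subsection{Smoother foliations}

There is no analytic example of this kind. For transversely holomorphic foliations, Sc\'ardua \cite{Scardua2012} showed that a set of compact leaves of positive measure produces a stable leaf. Finite category turns this into a global statement.

\begin{prop}\label{prop-analytic}
Let $\F$ be a transversely real analytic $C^1$-foliation of a closed connected manifold, with $\catt(M,\F) < \infty$. If the union of the compact leaves has positive measure, then $\F$ is compact Hausdorff.
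\end{prop}
\proof
An analytic map on a connected domain is either the identity or fixes only a null set. So almost every point lies on a leaf without holonomy, and $G \neq \emptyset$. If $G \neq M$, there is a path in $G$ which converges to a point $x \notin G$. This point is anchored in a categorical set $U$. By Lemma~\ref{lem-constant}, $k_U$ is constant near the end of the path. So there are $y_n \in G \cap T$ converging to $x$ with $k_U(y_n)$ constant.

Apply Proposition~\ref{prop-limit}. Along a subsequence, the kernels of the holonomy of the leaves $L_{y_n}$ correspond to one subgroup $\Gamma'' \subset \Gamma'$ of finite index. For $\gamma \in \Gamma''$ and large $n$, the map $h_\gamma$ is the identity near $y_n$, and hence near $x$. Thus $L_x$ is stable, a contradiction.
\endproof

We do not know whether a $C^r$-foliation of a closed manifold, for $2 \leq r \leq \infty$, must be compact Hausdorff when it has finite category and $Z$ has measure zero. Our construction does not decide this. In particular, by a theorem of Herman \cite{Herman1977}, the family in Proposition~\ref{prop-family} cannot be chosen of class $C^\infty$.

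\end{document}
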